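\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\SW}{\mathcal W}
\newcommand{\SX}{\mathcal X}
\newcommand{\SR}{\mathcal R}
\newcommand{\SB}{\mathcal B}
\newcommand{\SE}{\mathcal E}
\newcommand{\Lt}{\mathcal L_t}
\newcommand{\sw}{\mathsf r}
\newcommand{\sH}{\mathsf H}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Char}{Char}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Scattering regularity for NLS by an energy estimate]{Scattering regularity
for the nonlinear Schr\"odinger equation by an energy estimate}
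\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gell-Redman, Gomes and Hassell solved the small data final state problem for
$(D_t+\Delta_{g(t)}+V)u=N[u]$, with a nontrapping metric perturbation, and
showed that the scattering map preserves module regularity. We give a short
proof of their theorems, for power and derivative nonlinearities together.
One $L^2$ energy inequality replaces the Fredholm theory, the propagation
estimates and the analysis of Poisson operators. The nonlinearity is handled
by the Leibniz rule and the Gagliardo--Nirenberg inequality. Membership in the
variable order spaces of the original statement follows at the end from
elliptic regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the final state problem on $\RR^n_z\times\RR_t$ for
\begin{equation}\label{eq:nls}
Pu=N[u],\qquad P=D_t+\Delta_{g(t)}+V,
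\end{equation}
where $D=-i\partial$ and the Laplacian is positive. The metrics $g(t)$ form a
smooth family, each is nontrapping, and they are Euclidean outside a compact
subset of spacetime. The potential $V$ lies in $C_c^\infty(\RR^{n+1})$. The
nonlinearity is a polynomial in $u,\bar u$ (the case $\ell=0$), or in these and
their first spatial derivatives (the case $\ell=1$). It satisfies
$N[e^{i\theta}u]=e^{i\theta}N[u]$, and its lowest degree is $p\geq3$. Put
\[
\Lt u(\zeta)=(4\pi it)^{n/2}e^{-it|\zeta|^2}u(2t\zeta,t).
\]
We say that $u$ has \emph{incoming data} $f$ if $\Lt u\to f$ as $t\to-\infty$,
in the sense of distributions. \emph{Outgoing data} $\tilde f$ are defined in
the same way with $t\to+\infty$. The problem is to find $u$ from $f$, and to
show that $\tilde f$ is as regular as $f$.

\subsection{Previous results from \cite{GGH}}
We first recall the function spaces. Write $Z=(z,t)$, with dual variables
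$(\zeta,\tau)$, and $R=(1+|\zeta|^4+\tau^2)^{1/4}$. The parabolic Sobolev space
$H^{s,r}$ has norm $\|v\|_{s,r}=\|R(D)^s\ang Z^rv\|_{L^2(\RR^{n+1})}$. The order
$r$ may also be a smooth function $\sw$ on compactified phase space; see
Section~\ref{sec:calculus}. The letter $\Gamma$ always denotes one of the
\emph{spatial generators}
\[
\Id,\qquad D_{z_j},\qquad J_j=z_j-2tD_{z_j},\qquad z_iD_{z_j}-z_jD_{z_i},
\]
which have weight $1$. The \emph{time generators} $D_t$ and
$K=2tD_t+z\cdot D_z$ have weight $2$. A \emph{word} $A$ is a product of
generators, and $|A|$ is its total weight. The spaces $H_{\mathcal D}^{s,r;k}$
and $\SX_{\mathcal D}^{s,r;k}$ of \cite{GGH}, whose subscript we drop, have norms
\[
\|u\|_{s,r;k}=\sum_{|A|\leq k}\|Au\|_{s,r},\qquad
\|u\|_{\SX^{s,r;k}}=\|u\|_{s,r;k}+\|Pu\|_{s-1,r+1;k}.
\]
The space $\SW^k$ consists of the $f\in L^2(\RR^n_\zeta)$ that stay in $L^2$
under products of up to $k$ of the operators $\zeta_j$, $D_{\zeta_j}$,
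$\zeta_iD_{\zeta_j}-\zeta_jD_{\zeta_i}$. We set
$\SW^k_\ell=\ang\zeta^{-\ell}\SW^k$. Throughout,
\begin{equation}\label{eq:param}
(n,p)\neq(1,3),\qquad k>\max(\tfrac n2+2,3),\qquad
0<\ep<\tfrac1{p+1},\qquad s=\ell+\tfrac12 .
\end{equation}

The radial sets $\SR_\pm$ consist of the points of $\Char P$ over spacetime
infinity at which $Z$ has the direction of $\pm(2\zeta,1)$. We fix variable
orders $\sw_\pm$ such that
\begin{equation}\label{eq:orders}
\begin{gathered}
|\sw_\pm+\tfrac12|\leq\ep,\qquad \sw_\pm<-\tfrac12\ \text{ on }\SR_\pm,
\qquad\text{and}\\
\Char P\text{ is covered by relatively open sets}\\
\text{on each of which }\sw_+\leq-\tfrac12\text{ throughout, or }
\sw_-\leq-\tfrac12\text{ throughout.}
\end{gathered}
\end{equation}
This includes the orders used in \cite[Section~5]{GGH} and
\cite[Theorem~1.3]{TDSL}. Those are monotone along the bicharacteristics, and
equal $-1/2$ on $\Char P$ outside small disjoint closed neighbourhoods $O_\pm$
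of $\SR_\pm$, so that $\sw_\pm\leq-1/2$ on $\Char P\setminus O_\mp$. The
introduction of \cite{GGH} does not spell out this normalization, but the
proof there uses it, and Remark~\ref{rem:orders} shows that some such
condition is necessary.

The main results of \cite{GGH} are its Theorem~1.4 ($\ell=0$) and Theorem~1.7
($\ell=1$). They state that small $f\in\SW^k_\ell$ determines a unique small
solution in $\SX^{s,\sw_-;k}+\SX^{s,\sw_+;k}$, and that
$\tilde f\in\SW^k_\ell$. The proof inverts $P$ on $\SX^{s,\sw_\pm;k}$, by
extending the radial point estimates and Fredholm theory of \cite{TDSL}.

\subsection{The new proof}
We solve the equation in a constant order space and never invert $P$ on a
variable order space. Fix $\delta\in(0,\ep]$ with $\sw_\pm<-1/2-\delta$ on
$\SR_\pm$, and put
\begin{equation}\label{eq:star}
\|v\|_*=\|v\|_{s,-\frac12-\delta}
+\sum_{\Gamma,\ |\beta|\leq\ell}\|\Gamma D_z^\beta v\|_{-\frac12,-\frac32}
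+\|Pv\|_{s-2,-\frac12+\ep}.
\end{equation}
The first term is a local smoothing norm and the second is a Morawetz norm.
There are two estimates to prove.

\begin{proposition}\label{prop:linear}
For $f\in\SW^k_\ell$ and $F\in H^{\ell/2,1/2+\ep;k}$ there is exactly one
$u\in H^{s,-1/2-\ep;k}$ with $Pu=F$ and incoming data $f$. It has outgoing data
$\tilde f$, both limits hold in $\SW^k$, and
\begin{equation}\label{eq:linear}
\|\tilde f\|_{\SW^k_\ell}+\sum_{|A|\leq k}\|Au\|_*
\lesssim\|f\|_{\SW^k_\ell}+\|F\|_{\frac\ell2,\frac12+\ep;k}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:mult}
For odd $d\geq p$ and $\sigma\in\{0,\frac12\}$,
\[
\|u_1\bar u_2u_3\cdots\bar u_{d-1}u_d\|_{\sigma,\frac12+\ep;k}
\lesssim\prod_{j=1}^d\|u_j\|_{\sigma,-\frac12-\ep;k}.
\]
\end{proposition}

Together they make the Picard map a contraction on a small ball of
$H^{s,-1/2-\ep;k}$. The three terms of \eqref{eq:star} then control the
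solution at the radial sets, on the rest of $\Char P$, and off $\Char P$,
respectively. This gives the main theorem.

\begin{theorem}\label{thm:main}
Let $\ell\in\{0,1\}$ and assume \eqref{eq:param} and \eqref{eq:orders}. There is
$\eta>0$ such that, for all sufficiently small $f\in\SW^k_\ell$, equation
\eqref{eq:nls} has exactly one solution with incoming data $f$ and
$\|u\|_{s,-1/2-\ep;k}\leq\eta$. It has outgoing data $\tilde f\in\SW^k_\ell$,
both limits hold in $\SW^k$, and
\[
\|u\|_{\SX^{s,\sw_-;k}+\SX^{s,\sw_+;k}}+\|\tilde f\|_{\SW^k_\ell}
\lesssim\|f\|_{\SW^k_\ell}.
\]
\end{theorem}

The sum space embeds in $H^{s,-1/2-\ep;k}$, so this contains both theorems of
\cite{GGH}, uniqueness included. The limits there are taken in the weaker space
$\ang\zeta^{1/2+\ep}\SW^{k-2}$.

\subsection{Relation to earlier work}
The results and the function spaces are due to Gell-Redman, Gomes and Hassell.
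From \cite{GGH} we also keep the plan of pairing a linear estimate with a
spacetime product estimate, and the use of a microlocal partition to split the
solution.

The closest later work that we know is by Hassell and Jia \cite{HJ}. They treat
large data for defocusing power nonlinearities in dimensions at most three,
using the spatial generators, a product estimate at fixed time and Strichartz
estimates. They also obtain convergence of $\Lt u$ in $\SW^k$. Their main
theorem does not cover higher dimensions, derivative nonlinearities or the
spaces $\SX^{s,\sw_\pm;k}$.

Our tools are classical. Commuting vector fields go back to Klainerman
\cite{Kl}, and the use of $J$ in NLS scattering to Ginibre and Velo \cite{GV}.
Exponentiating an escape function to absorb first order terms is Doi's method
\cite{Doi1,Doi2}; see \cite{MMT} for global smoothing estimates with
time-dependent metrics. Near infinity our escape function is a version of
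Nakanishi's spacetime Morawetz multiplier \cite{Nak}. Local smoothing was applied
to small data derivative NLS by Kenig, Ponce and Vega \cite{KPV}. The change of
variables in Lemma~\ref{lem:GN} is the lens transform; see \cite{Tao}. What makes
the proof short is that the commutator of Nakanishi's multiplier controls exactly
the spatial generators. The borderline decay required by the variable order
spaces therefore comes from the same inequality as the energy bound.

We quote the basic rules of pseudodifferential calculus, the sharp G\aa rding
and Gagliardo--Nirenberg inequalities, and solvability of the linear Cauchy
problem in $H^\infty$. No estimate for $P$ or $N$ is taken from \cite{GGH},
\cite{TDSL} or \cite{HJ}.

\subsection{Plan of the article}
Section~\ref{sec:energy} proves the energy inequality.
Section~\ref{sec:module} compares \eqref{eq:star} with the variable order
norms. Section~\ref{sec:mult} proves Proposition~\ref{prop:mult}, and
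Section~\ref{sec:results} proves Proposition~\ref{prop:linear} and
Theorem~\ref{thm:main}.

\section{Pseudodifferential operators and an energy inequality}\label{sec:energy}

Let $P_0=D_t+|D_z|^2$ and $W=P-P_0$. Fix $\rho_0\geq1$ so that the coefficients
of $W$ are supported in $|Z|<\rho_0$.

\subsection{Symbol calculus}\label{sec:calculus}
The class $\Psi^{m,l}$ consists of the left quantizations $\Op(a)$ of symbols with
\[
|\partial_Z^\alpha\partial_\zeta^\beta\partial_\tau^ja|
\lesssim R^{m-|\beta|-2j}\ang Z^{l-|\alpha|}.
\]
Phase space is compactified radially in $Z$ and parabolically in $(\zeta,\tau)$;
microsupports and $\Char P$ lie in its boundary. The usual rules hold
\cite[Section~2]{TDSL}. Orders add under composition, and a commutator lowers
both orders by one. Operators in $\Psi^{m,l}$ map $H^{\sigma,r}$ to
$H^{\sigma-m,r-l}$. If $B$ is elliptic on the microsupport of $Q$, then
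$Q=EB+E_0$, where the order of $E$ is the difference of the orders and
$E_0\in\Psi^{-\infty,-\infty}$. Composition, boundedness and this factorization
remain valid if each derivative may cost an arbitrarily small power of $\ang Z$,
as happens for $R^\sigma\ang Z^\sw$. The norm of $H^{\sigma,\sw}$ is
$\|\Op(R^\sigma\ang Z^\sw)v\|_{L^2}$ plus any weaker constant order norm, and
$H^{\sigma,\sup\sw}\subset H^{\sigma,\sw}\subset H^{\sigma,\inf\sw}$.

For the energy inequality we quantize only in $z$. Let $S^{m,l}$ be the class of
symbols $a(Z,\zeta)$ with
$|\partial_Z^\alpha\partial_\zeta^\beta a|\lesssim
\ang\zeta^{m-|\beta|}\ang Z^{l-|\alpha|}$, and let $a^w$ be the Weyl
quantization at fixed $t$. The Weyl calculus for the metric
$\ang Z^{-2}dz^2+\ang\zeta^{-2}d\zeta^2$ applies uniformly in $t$
\cite[Sections~18.5--18.6]{Ho}. Thus $S^{0,0}$ gives bounded operators on
$L^2(\RR^n)$, and $a^wb^w=(ab+\frac1{2i}\{a,b\})^w$ up to a term whose orders are
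both lower by two than those of $ab$. The sharp G\aa rding inequality says that
$a^w\geq-C$ if $a\in S^{1,1}$ is a nonnegative Hermitian matrix. Applied to
$\ang t^2a$ at fixed $t$, it gives
\begin{equation}\label{eq:garding}
0\leq a\in S^{1,-1}\quad\Longrightarrow\quad a^w\geq-C\ang t^{-2}.
\end{equation}

\subsection{An escape function}
Let $\nu=(2\zeta,1)$ and let $\theta$ be the angle between $Z$ and $\nu$. Since
$|Z\wedge\nu|^2=|z-2t\zeta|^2+4|z\wedge\zeta|^2$, the symbols $\sigma_\Gamma$ of
the spatial generators satisfy
\begin{equation}\label{eq:wedge}
\sum_\Gamma\sigma_\Gamma^2\simeq|\nu|^2+|Z\wedge\nu|^2
\simeq\ang\zeta^2\big(1+|Z|^2\sin^2\theta\big).
\end{equation}
Put $h=|\zeta|^2_{g(t)}$ and $\sH=\partial_t+H_h$, where $H_h$ is the Hamilton
vector field, and let
\[
\omega=\ang\zeta\ang Z^{-1-2\delta}
+\ang\zeta^{-1}\ang Z^{-3}\sum_\Gamma\sigma_\Gamma^2\ \in S^{1,-1}.
\]

\begin{lemma}\label{lem:escape}
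There is a real $q\in S^{0,0}$ with $\sH q\geq c\,\omega-C\ang Z^{-2}$ for some
$c>0$.
\end{lemma}

\begin{proof}
Choose a smooth nondecreasing $\psi$ with $\psi(\rho)=0$ for $\rho\leq\rho_0$ and
$\psi'(\rho)=\rho^{-1-2\delta}$ for $\rho\geq2\rho_0$. Then
$q_0=\psi(|Z|)\cos\theta$ lies in $S^{0,0}$. On its support
$\sH=\nu\cdot\partial_Z$, so
\[
\sH q_0=|\nu|\big(\psi'(|Z|)\cos^2\theta+|Z|^{-1}\psi(|Z|)\sin^2\theta\big)\geq0.
\]
By \eqref{eq:wedge}, $\sH q_0\gtrsim\omega$ for $|Z|\geq2\rho_0$.

Next take $\chi\in C_c^\infty(\RR^{n+1})$ equal to $1$ near $\{|Z|\leq2\rho_0\}$.
For $\zeta\neq0$ let $\gamma$ be the unit speed geodesic of $g(t)$ starting from
$(z,\zeta)$, and set
\[
e(Z,\zeta)=\int_{-\infty}^0\chi(\gamma(\sigma),t)\,d\sigma .
\]
A geodesic that leaves a large ball never returns. By nontrapping and continuous
dependence, the integral is therefore locally over a fixed bounded interval.
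Hence $e$ is smooth, it is homogeneous of degree zero in $\zeta$, and
$H_he=2\sqrt h\,\chi$. Let $q_1$ be $\chi e$, cut off smoothly near $\zeta=0$.
Then $\sH q_1\geq2\sqrt h-C$ for $|Z|\leq2\rho_0$, where $\omega\simeq\ang\zeta$.
Also $|\sH q_1|\lesssim\omega$ everywhere, because $q_1$ has compact support in
$Z$. So $q=C_0q_0+q_1$ works for large $C_0$.
\end{proof}

\subsection{The energy inequality}
We use the norms
$[v]_{\sigma,r}=\|\ang{D_z}^\sigma\ang Z^rv\|_{L^2(\RR^{n+1})}$, which measure
only spatial regularity.

\begin{lemma}\label{lem:energy}
Let $\SB$ be a square matrix of first order differential operators in $z$ with
coefficients in $C_c^\infty(\RR^{n+1})$. If
$U\in C^\infty(\RR;\mathcal S(\RR^n))$ is vector valued and $(P+\SB)U=G$, then
\[
\sup_t\|U(t)\|_{L^2}+[U]_{\frac12,-\frac12-\delta}
+\sum_\Gamma[\Gamma U]_{-\frac12,-\frac32}
\lesssim\liminf_{t\to-\infty}\|U(t)\|_{L^2}+[G]_{-\frac12,\frac12+\delta}.
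\]
\end{lemma}

\begin{proof}
After changing $\SB$ we may replace $P$ by $D_t+h^w$. Let $b$ be twice the
Hermitian part of the principal symbol of $i\SB$. It has order one and compact
support in $Z$, so $|b|\lesssim\omega$. By Lemma~\ref{lem:escape} we can fix
$\lambda>0$ with
\begin{equation}\label{eq:positive}
\lambda\sH q+b\geq\omega-C\ang Z^{-2}.
\end{equation}
Set $a=e^{-\lambda q}+C_1\ang\zeta^{-1}$ and $\SE(t)=\ang{a^wU(t),U(t)}$. Since
$e^{-\lambda q}\geq c>0$, the sharp G\aa rding inequality gives
$(e^{-\lambda q})^w\geq c-C\ang{D_z}^{-1}$. So $\SE\simeq\|U\|^2$ for large
$C_1$; in this proof norms are in $L^2(\RR^n)$.

We differentiate $\SE$ using $\partial_tU=i(G-h^wU-\SB U)$. The symbols
$\sH\ang\zeta^{-1}$ and $\ang\zeta^{-1}b$, and all remainders from the calculus,
lie in $S^{0,-2}$. Therefore
\[
\SE'=-\big\langle\big(e^{-\lambda q}(\lambda\sH q+b)\big)^wU,U\big\rangle
+2\Re\ang{ia^wG,U}+O\big(\ang t^{-2}\|U\|^2\big).
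\]
By \eqref{eq:positive} and \eqref{eq:garding}, the first term is at most
$-c\ang{\omega^wU,U}+C\ang t^{-2}\|U\|^2$. With
\[
B_0=\ang{D_z}^{1/2}\ang Z^{-1/2-\delta},\qquad
B_\Gamma=\ang{D_z}^{-1/2}\ang Z^{-3/2}\Gamma,
\]
we have $\omega^w=B_0^*B_0+\sum_\Gamma B_\Gamma^*B_\Gamma$ up to a term with
symbol in $S^{0,-2}$. Moreover $|\ang{a^wG,U}|\lesssim\|(B_0^*)^{-1}G\|\|B_0U\|$.
Absorbing the last factor, we obtain
\[
\SE'+c\|B_0U\|^2+c\sum_\Gamma\|B_\Gamma U\|^2
\leq C\ang t^{-2}\SE+C\|\ang{D_z}^{-1/2}\ang Z^{1/2+\delta}G\|^2 .
\]
As $\ang t^{-2}$ is integrable, Gronwall's inequality finishes the proof.
\end{proof}

\section{Module regularity}\label{sec:module}

\subsection{Commutation relations}
The spatial generators are symmetric on $L^2(\RR^n)$ and commute with $P_0$. The
commutator of a spatial generator with any generator is a linear combination of
spatial generators, and $[D_t,K]=-2iD_t$. So reordering a word changes it by words
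of smaller weight. We also have
\begin{equation}\label{eq:time}
P_0=D_t+|D_z|^2,\qquad 2tP_0=K-J\cdot D_z,
\end{equation}
so $P_0$ and $tP_0$ are combinations of words of weight two.

Every generator $G$ has affine coefficients, and $i[G,\Op(a)]=\Op(H_Ga)$. The
fields $H_G$ are $0$, $\partial_{z_j}$, $\partial_t$, the rotations, and
\[
-2t\partial_{z_j}-\partial_{\zeta_j}+2\zeta_j\partial_\tau,\qquad
2t\partial_t+z\cdot\partial_z-2\tau\partial_\tau-\zeta\cdot\partial_\zeta .
\]
They preserve the symbol classes. Hence for a word $A$ and $Q\in\Psi^{m,l}$,
\begin{equation}\label{eq:AQ}
AQ=\sum_{|A'|\leq|A|}Q_{A'}A',\qquad Q_{A'}\in\Psi^{m,l},
\end{equation}
and each $Q_{A'}$ has microsupport inside that of $Q$. In particular $Q$ maps
$H^{\sigma,r;k}$ to $H^{\sigma-m,r-l;k}$ for constant orders. Cutting off with
$\chi(Z/L)$, $L\to\infty$, and mollifying shows that $C_c^\infty$ is dense in
these spaces. In the same way it is dense in $\SW^k_\ell$.

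\subsection{From constant to variable orders}

\begin{lemma}\label{lem:local}
Each boundary point $\alpha$ of phase space has a neighbourhood $O$ and a choice
$\sw\in\{\sw_+,\sw_-\}$ such that $\|Qv\|_{s-m,\sw-l}\lesssim\|v\|_*$ for every
$Q\in\Psi^{m,l}$ with microsupport in $O$.
\end{lemma}

\begin{proof}
It suffices to bound $\|\Op(a)v\|_{L^2}$ when $a$ has order $(s,\sw)$ and is
supported in $O$.

If $\alpha\in\SR_\pm$, take $\sw=\sw_\pm$. For small $O$ the symbol $a$ has order
$(s,-1/2-\delta)$, and the first term of \eqref{eq:star} gives the bound.

If $\alpha\notin\Char P$, take either order. Then $a$ has order $(s,-1/2+\ep)$.
We factor $\Op(a)$ through $P$ and use the third term.

Otherwise $\alpha\in\Char P\setminus(\SR_+\cup\SR_-)$, and we take the order
provided by \eqref{eq:orders}. Near $\Char P$ we have $R\simeq\ang\zeta$. So by
\eqref{eq:wedge} some $\Gamma D_z^\beta$ with $|\beta|\leq\ell$ is elliptic of
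order $(1+\ell,1)$ at $\alpha$. If $a$ has order $(s,-1/2)$, we factor through
this operator and use the second term. This settles the case where $\alpha$ lies
over a finite point of spacetime, and the case where $\sw\leq-1/2$ on $O$.

It remains to allow $\sw\leq-1/2$ only on $O\cap\Char P$, with $\alpha$ over
spacetime infinity. Use $\xi=(\tau+|\zeta|^2)/\ang\zeta^2$ as a coordinate in
place of $\tau$. Take for $O$ a product neighbourhood on which
$\sw<-1/2+\ep/2$. Taylor's formula gives
\[
a=a_0+a_1\cdot(\tau+|\zeta|^2),\qquad a_0=\chi(\xi)\,a|_{\xi=0},
\]
where the cutoff $\chi$ has $\chi(0)=1$ and keeps $a_0$ supported in $O$. Since
$\sw\leq-1/2+C\ang Z^{-1}$ at $\xi=0$, the symbol $a_0$ has order $(s,-1/2)$ and
has just been treated. The symbol $a_1$ has order $(s-2,-1/2+\ep)$, so
$\|\Op(a_1)P_0v\|_{L^2}\lesssim\|Pv\|_{s-2,-1/2+\ep}+\|Wv\|_{s-2,-1/2+\ep}
\lesssim\|v\|_*$.
\end{proof}

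\section{Multiplication estimates}\label{sec:mult}

\subsection{Estimates at a fixed time}
Let $|v(t)|_m$ be the sum of $\|Bv(t)\|_{L^2(\RR^n)}$ over the products $B$ of
$m$ spatial generators. Shorter products are included, because $\Id$ is a
generator. In this subsection $v\in C_c^\infty(\RR^{n+1})$.

\begin{lemma}\label{lem:trace}
For $m\geq2$ we have $|v(t)|_{m-1}\lesssim\ang t^{-1/2}\|v\|_{0,0;m}$.
\end{lemma}

\begin{proof}
Let $B$ be a product of $m-2$ spatial generators. As $\Gamma$ is symmetric and
commutes with $P_0$,
\[
\frac d{dt}\|\Gamma Bv\|_{L^2}^2=2\Re\ang{iP_0Bv,\Gamma^2Bv}.
\]
By \eqref{eq:time}, the derivative of $\ang t\|\Gamma Bv\|_{L^2}^2$ is therefore
$O\big(\sum_{|A|\leq m}\|Av(t)\|_{L^2}^2\big)$. Now integrate in $t$.
\end{proof}

Put $w=\ang Z/\ang t$ and $\kappa=n/(2k-2)$, so that $\kappa<1$.

\begin{lemma}\label{lem:GN}
Let $0\leq m\leq k-1$ be an integer and $\frac1q=\frac12-\frac m{2k-2}$. Then
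\[
\|w^{(1-\kappa)m}v(t)\|_{L^q(\RR^n)}\lesssim\ang t^{-\kappa m}|v(t)|_m .
\]
\end{lemma}

\begin{proof}
Write $v(z,t)=\ang t^{-n/2}e^{it|z|^2/4\ang t^2}\tilde v(y)$ with $y=z/\ang t$,
so that $w=\ang y$. The operators $y$ and $D_y$ on $\tilde v$ correspond to
$\ang t^{-1}(J+2tD_z)$ and $\ang t^{-1}(D_z-tJ/2)$ on $v$. These combinations have
bounded coefficients, so
$\|\ang y^m\tilde v\|_{L^2}+\|\tilde v\|_{H^m}\lesssim|v(t)|_m$. Since
$n(\frac12-\frac1q)=\kappa m$, the Gagliardo--Nirenberg inequality \cite{Nir} on a
unit cube $I$ reads
$\|\tilde v\|_{L^q(I)}\lesssim\|\tilde v\|_{L^2(I)}^{1-\kappa}
\|\tilde v\|_{H^m(I)}^\kappa$. Hence
\[
\|\ang y^{(1-\kappa)m}\tilde v\|_{L^q(I)}
\lesssim\|\ang y^m\tilde v\|_{L^2(I)}+\|\tilde v\|_{H^m(I)}.
\]
Sum over a tiling by cubes, using $q\geq2$. Returning to $z$ produces the factor
$\ang t^{n/q-n/2}=\ang t^{-\kappa m}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mult} for $\sigma=0$}
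By density we may take $u_j\in C_c^\infty$. Every generator $G\neq\Id$ satisfies
\[
G(u_1\bar u_2u_3\cdots)=(Gu_1)\bar u_2u_3\cdots-u_1\overline{Gu_2}\,u_3\cdots
+u_1\bar u_2(Gu_3)\cdots-\cdots .
\]
For $G=J_j$ this holds because there is exactly one more unconjugated factor than
conjugated. So it is enough to bound $\ang Z^{1/2+\ep}\prod_j|A_ju_j|$ in $L^2$,
where $|A_j|\leq k_j$ and $\sum k_j=k$. Relabel so that $k_1$ is largest. Then
$k_1\geq1$, and $k_j\leq k/2\leq k-2$ for $j\geq2$. Set
\[
v_j=\ang Z^{-1/2-\ep}A_ju_j,\qquad m_1=k-k_1,\qquad m_j=k-1-k_j\quad(j\geq2).
\]
By \eqref{eq:AQ} and Lemma~\ref{lem:trace},
\begin{equation}\label{eq:factors}
\big\||v_1(t)|_{m_1}\big\|_{L^2_t}\lesssim\|u_1\|_{0,-\frac12-\ep;k},\qquad
|v_j(t)|_{m_j}\lesssim\ang t^{-1/2}\|u_j\|_{0,-\frac12-\ep;k}\quad(j\geq2).
\end{equation}

We have $0\leq m_j\leq k-1$ and $\sum m_j=(d-1)(k-1)$. The corresponding
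exponents in Lemma~\ref{lem:GN} thus satisfy $\sum1/q_j=1/2$. Also
\[
\sum\kappa m_j=\tfrac n2(d-1),\qquad
\sum(1-\kappa)m_j=(k-1-\tfrac n2)(d-1)\geq\tfrac32(d-1),
\]
because $k$ is an integer greater than $n/2+2$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Big\|w^{\frac32(d-1)}\ang t^{\frac{n+1}2(d-1)}\prod_jv_j(t)\Big\|_{L^2(\RR^n)}
\lesssim|v_1(t)|_{m_1}\prod_{j\geq2}\ang t^{1/2}|v_j(t)|_{m_j}.
\end{equation}
The function to be bounded is $(w\ang t)^{(d+1)(1/2+\ep)}\prod|v_j|$. So
\eqref{eq:factors} and \eqref{eq:holder} finish the proof, provided that
\[
(d+1)(\tfrac12+\ep)\leq\tfrac{d-1}2\min(3,n+1).
\]
For $d=p$ the left side is less than $\frac{p-1}2+2$, and
$\frac{p-1}2\min(2,n)\geq2$ because $(n,p)\neq(1,3)$. Increasing $d$ by two adds
less than $2$ on the left and at least $2$ on the right. \qed

\subsection{Proof of Proposition~\ref{prop:mult} for $\sigma=1/2$}
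This case is needed only for derivative nonlinearities. Let $T_Y$ be translation
by $Y=(y,t')$, and let $d\mu=(|y|^2+|t'|)^{-(n+3)/2}dY$ on $|Y|\leq1$. We claim that
\begin{equation}\label{eq:diff}
\|v\|_{\frac12,r;k}^2\simeq\|v\|_{0,r;k}^2+\int\|T_Yv-v\|_{0,r;k}^2\,d\mu(Y).
\end{equation}
For $r=k=0$ this is Plancherel's theorem, since parabolic scaling gives
$1+\int|e^{iY\cdot(\zeta,\tau)}-1|^2d\mu\simeq R$. Conjugation by $T_Y$ changes a
generator by $O(|Y|)$ multiples of generators of no greater weight, and changes
$\ang Z^r$ by $O(|Y|)\ang Z^r$. So $T_Y$ is uniformly bounded on $H^{0,r;k}$, and
$\|[\ang Z^rA,T_Y]v\|_{L^2}\lesssim|Y|\|v\|_{0,r;k}$ for $|A|\leq k$. As
$\int|Y|^2d\mu<\infty$, the case $r=k=0$ applied to $\ang Z^rAv$ proves
\eqref{eq:diff}.

Applying $T_Y-1$ to the product gives $d$ products. In each, one factor is
replaced by $T_Yu_j-u_j$ and the others are $u_i$ or $T_Yu_i$. Estimate these by
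the case $\sigma=0$, and use \eqref{eq:diff}. \qed

\section{Construction and asymptotics of solutions}\label{sec:results}

\subsection{Linear solutions: proof of Proposition~\ref{prop:linear}}
Let $M$ denote the right side of \eqref{eq:linear}. Suppose first that
$f\in\mathcal S$ and $F\in C_c^\infty$. Put $\hat u(\zeta,t)=e^{-it|\zeta|^2}f(\zeta)$
for $t\ll0$, where the hat is the Fourier transform in $z$. The Cauchy problem for
$P$ with data in $H^\infty$ is solvable in $C^\infty(\RR;H^\infty)$, by the
classical energy method applied to the powers of $1+\Delta_{g(t)}$ \cite{Kato}. So
$u$ extends to a global solution of $Pu=F$. If $\chi\in C_c^\infty(\RR^n)$ equals
$1$ for $|z|\leq\rho_0$, then $P_0((1-\chi)u)$ is smooth and compactly supported
in $z$. Duhamel's formula shows that $u\in C^\infty(\RR;\mathcal S)$.

\emph{Step 1: spatial words.}
Let $U$ be the vector with entries $D_z^\beta Bu$, where $|\beta|\leq\ell$ and $B$
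is a product of $k$ spatial generators. These operators commute with $P_0$, so
\[
P(D_z^\beta Bu)=D_z^\beta BF+[W,D_z^\beta B]u .
\]
The commutator is a differential operator in $z$ of order at most $k+\ell+1$, with
coefficients in $C_c^\infty$. Every $D_z^\alpha u$ with $|\alpha|\leq k+\ell$ is an
entry of $U$. Hence $(P+\SB)U=G$ with $\SB$ as in Lemma~\ref{lem:energy} and
$G=(D_z^\beta BF)$, and $[G]_{-1/2,1/2+\delta}\lesssim M$.

The map from $u$ to $\phi(t)=e^{it|\zeta|^2}\hat u(\zeta,t)$ turns $D_{z_j}$, $J_j$
and the rotations into $\zeta_j$, $-D_{\zeta_j}$ and the rotations. So
$\|U(t)\|_{L^2}\simeq\|\phi(t)\|_{\SW^k_\ell}$, and Lemma~\ref{lem:energy} gives,
for each $v=Bu$,
\begin{equation}\label{eq:spatial}
\sup_t\|\phi(t)\|_{\SW^k_\ell}+[v]_{s,-\frac12-\delta}
+\sum_{\Gamma,\ |\beta|\leq\ell}[\Gamma D_z^\beta v]_{-\frac12,-\frac32}\lesssim M .
\end{equation}
From $Pv=BF+[W,B]u$ we then get $[Pv]_{s-2,-1/2+\ep}\lesssim M$, and hence
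$[D_tv]_{s-2,-1/2-\delta}\lesssim M$. Finally
$R^\sigma\lesssim\ang\zeta^\sigma$ for $\sigma\leq0$, and
$R^s\lesssim\ang\zeta^s+|\tau|\ang\zeta^{s-2}$ because $0\leq s\leq2$. These bounds
together give $\|v\|_*\lesssim M$.

\emph{Step 2: all words.}
We prove $\|Au\|_*\lesssim M$ for $|A|\leq k$ by induction on the number of time
generators in $A$. Up to words with fewer of them, $A$ is $A_1D_t$ or $A_1K$ with
$|A_1|\leq k-2$. By \eqref{eq:time},
\[
D_tu=-|D_z|^2u+(F-Wu),\qquad Ku=J\cdot D_zu+2t(F-Wu).
\]
The induction hypothesis covers $A_1|D_z|^2u$ and $A_1J\cdot D_zu$. Since
$\|\cdot\|_*\lesssim\|\cdot\|_{s,-1/2+\ep}$, it suffices to bound the other terms
in $H^{s,-1/2+\ep}$. Both $A_1Wu$ and $A_1tWu$ are sums of terms $\chi A_2u$, where
$\chi\in C_c^\infty$ and $A_2$ is covered by the induction hypothesis. For $A_1F$
and $A_1tF$ we use $s\leq2$ and $F\in H^{0,1/2+\ep;k}\subset H^{2,1/2+\ep;k-2}$.

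\emph{Step 3: general data and asymptotics.}
By density, the solution map and these estimates extend to all $f$ and $F$. For
the data used so far, $\phi(t)$ is constant for $t\ll0$ and for $t\gg0$. In general
$\phi$ is a uniform limit of such functions, by \eqref{eq:spatial}. So $\phi(t)$
converges in $\SW^k_\ell$ to $f$ as $t\to-\infty$, and to some $\tilde f$ as
$t\to+\infty$, with $\|\tilde f\|_{\SW^k_\ell}\lesssim M$. The kernel of the free
propagator gives the identity
\begin{equation}\label{eq:profile}
\Lt u=e^{i|D_\zeta|^2/4t}\phi(t).
\end{equation}
The group $e^{i\sigma|D_\zeta|^2}$ commutes with $D_\zeta$ and the rotations, and
conjugates $\zeta$ to $\zeta+2\sigma D_\zeta$. It is therefore strongly continuous
on $\SW^k$, and $\Lt u$ has the limits $f$ and $\tilde f$ in $\SW^k$.

\emph{Step 4: uniqueness.}
Let $u\in H^{s,-1/2-\ep;k}$ have $Pu=0$ and zero incoming data. Using
$z=J+2tD_z$ to remove the weight, we find that
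$u\in L^2_{\mathrm{loc}}(\RR;H^2)\cap H^1_{\mathrm{loc}}(\RR;L^2)$. For
$t\leq-\rho_0$ the function $\phi(t)$ is constant in $L^2$, and it vanishes by
\eqref{eq:profile}. Gronwall's inequality for $\int|u|^2\,dg(t)$ gives $u=0$. \qed

\subsection{The contraction and the proof of Theorem~\ref{thm:main}}
Write $E=H^{s,-1/2-\ep;k}$ and $E'=H^{\ell/2,1/2+\ep;k}$. By phase invariance,
each monomial of $N[u]$ is a multiple of a product as in
Proposition~\ref{prop:mult}, with each $u_j$ equal to $u$ or, if $\ell=1$, to some
$\partial_{z_i}u$. If $u\in E$, these factors lie in $H^{\ell/2,-1/2-\ep;k}$. So on
the ball of radius $\eta\leq1$ in $E$,
\[
\|N[u]-N[u']\|_{E'}\lesssim\eta^{p-1}\|u-u'\|_E .
\]
Let $\Phi(u)$ be the solution of $P\Phi(u)=N[u]$ with incoming data $f$ given by
Proposition~\ref{prop:linear}. If $\eta$ is small and $\|f\|_{\SW^k_\ell}$ is small
compared with $\eta$, then $\Phi$ is a contraction of the ball. By the uniqueness in
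that proposition, its fixed points are exactly the solutions of \eqref{eq:nls} in
the ball with incoming data $f$. This proves existence and uniqueness, with
$\|u\|_E\lesssim\|f\|_{\SW^k_\ell}$. Proposition~\ref{prop:linear} with $F=N[u]$ now
gives the limits in $\SW^k$ and
\begin{equation}\label{eq:final}
\|\tilde f\|_{\SW^k_\ell}+\|N[u]\|_{E'}+\sum_{|A|\leq k}\|Au\|_*
\lesssim\|f\|_{\SW^k_\ell}.
\end{equation}

It remains to place $u$ in the sum space. Cover the boundary of phase space by
finitely many of the neighbourhoods in Lemma~\ref{lem:local}, with orders
$\sw_i\in\{\sw_+,\sw_-\}$. Take a subordinate partition $\Id=\sum Q_i$ with
$Q_i\in\Psi^{0,0}$, so that $[P,Q_i]\in\Psi^{1,-1}$. By \eqref{eq:AQ},
Lemma~\ref{lem:local} and \eqref{eq:final},
\[
\|Q_iu\|_{s,\sw_i;k}+\|[P,Q_i]u\|_{s-1,\sw_i+1;k}\lesssim\|f\|_{\SW^k_\ell}.
\]
Also $Q_iN[u]\in E'\subset H^{s-1,\sw_i+1;k}$. Since $PQ_iu=Q_iN[u]+[P,Q_i]u$, each
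$Q_iu$ lies in $\SX^{s,\sw_i;k}$ with norm $O(\|f\|_{\SW^k_\ell})$. Summing over $i$
completes the proof. \qed

\begin{remark}\label{rem:orders}
The threshold and monotonicity conditions on $\sw_\pm$ alone would not give
membership in the sum space. They allow both orders to equal $-1/2+\ep$ outside
small neighbourhoods of the radial sets. Take such orders, with $P=P_0$, $N=0$ and
$\ell=0$. For a nonzero $f_0\in C_c^\infty(\{|\zeta|<1\})$, the data
$f_L=L^{-k}e^{-iL\zeta_1}f_0$ are bounded in $\SW^k$. If $u_L$ is the corresponding
solution, then $J_1^ku_L$ has mass comparable to $1$. For $|t|\leq L/10$ it is
concentrated where $L/2\leq|z|\leq2L$ and $|\zeta|\leq1$, away from the radial sets.
So the norm of $u_L$ in the sum space is at least $cL^{1/2}L^{-1/2+\ep}$, which is
unbounded. By the closed graph theorem, membership fails for some $f\in\SW^k$. The
other conclusions of Theorem~\ref{thm:main} do not involve $\sw_\pm$.
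\end{remark}

\end{document}
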